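# Large limits of $n$-categories

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Completeness theorems come with a restriction on size. Simpson proved that the $(n+1)$-category $nCAT'$ of small $n$-categories admits inverse and direct limits indexed by any *small* $(n+1)$-category [Si, Theorems 4.0.1 and 5.0.1]. Some restriction is necessary, since a proper class of points has no coproduct, but smallness is more than one needs. In this paper we determine exactly which indexing categories are allowed.

Let $A$ be an $(n+1)$-category of any size. Replacing each $n$-category of morphisms by its group completion gives an $(\infty,1)$-category $\mathcal A$. If $A$ is an ordinary category, then $\mathcal A=A$. For a presheaf $G$ of small sets on $\mathcal A$, let $|G|$ be the classifying space of its category of elements. We call these the *test spaces* of $A$, and consider three conditions.

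- **(H$_n$)** The integral homology groups of every test space are small in degrees $\le n$.
- **(P)** If $\Gamma$ is a fundamental group of a test space, then $\mathrm{Hom}(\Gamma,K)$ is small for every small group $K$.
- **(Q)** Every such $\Gamma$ has a largest small quotient, that is, a smallest normal subgroup of small index.

**Theorem** (4.0.1, 5.0.1). *Let $n\ge1$ and let $A$ be arbitrary. Then $nCAT'$ admits all inverse limits indexed by $A$ if and only if (H$_n$) and (P) hold. It admits all direct limits indexed by $A^o$ if and only if (H$_n$) and (Q) hold. For $n=0$ both properties are equivalent to (H$_0$).*

Since (Q) implies (P), the existence of direct limits forces that of inverse limits. The converse fails for every $n\geq 1$ (7.2.2). It does hold for locally small categories, where the criterion can be read off from comma categories.

**Theorem** (6.1.1). *Let $A$ be locally small, with a class of objects. Then $nCAT'$ admits inverse limits indexed by $A$ if and only if it admits direct limits indexed by $A^o$. This happens exactly when there is a small full subcategory $\mathcal B\subset\mathcal A$ such that every comma category $\mathcal B/a$ is nonempty and has zero reduced homology in degrees $<n$.*

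These conditions become strictly stronger as $n$ grows, and the resulting limits do not in general reduce to small ones by cofinality (7.1). Both theorems also hold for $(\infty,r)$-categories, with $n=\infty$ in the conditions.

For locally small $A$ with a class of objects we also treat weights. All inverse limits with weight $W$ exist if and only if $W$ is an epimorphic quotient of the weight induced from its restriction to some small full subcategory (6.2.1). This implies that all direct limits with weight $W$ exist. The converse is false (7.3), and I do not have a necessary and sufficient condition for weighted direct limits.

Simpson's theorem has been extended in several ways for small indexing categories. Higher categories form presentable $\infty$-categories [Lu], [Re], [GHa]. All small weighted limits and colimits of $(\infty,n)$-categories exist, by Moser, Rasekh and Rovelli [MRR]; see also Heine [He]. Lax and oriented variants are treated in [AHM] and [GHe]. We use the small case as an input.

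For ordinary categories, large limits are the subject of the theory of totality [Ke], which gives existence under a size condition on the individual diagram. When $n=0$ our condition on weights is Freyd's notion of a petty functor [Fr], and I claim no novelty for that case. The diagonal argument of 3.2.1 is in the spirit of Freyd and Street [FS]. The comma condition is an analogue of the property $FP_n$ for groups and of its homological characterization by Bieri and Eckmann [BE]. The use of large simple groups to obstruct representability is classical; see [AKT].

*Organization*

In §2 we fix conventions and reduce the problem to families of $n$-groupoids. The homological lemmas are in §3. We treat inverse limits in §4, where the main point is a bound on nonabelian $H^1$. Direct limits are constructed in §5 by means of the plus construction. The locally small case and weights occupy §6. In §7 we apply the criteria to examples.

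## 2. Preliminary remarks

### 2.1 Size

**2.1.1** Fix inaccessible cardinals $\kappa<\kappa'$. Apart from ambient categories such as $\mathbf V$ below, all objects have size $<\kappa'$. An object is *small* if it has size $<\kappa$ up to equivalence. "A class of objects" means at most $\kappa$ objects. A functor is *small-valued* if each of its values is small; no uniform bound is required.

Limits and fibers are always meant in the homotopical sense. We write $\lim$ and $\mathrm{colim}$ for inverse and direct limits formed among objects of size $<\kappa'$, where they always exist. We often use that a space mapping to a small space with small fibers is small.

### 2.2 $n$-categories

**2.2.1** Fix an integer $r\ge0$ and $r\le n\le\infty$. Let $\mathbf V$ be the $(\infty,1)$-category of $(n,r)$-categories, that is, $n$-categories whose cells above dimension $r$ are invertible. Let $\mathcal C\subset\mathbf V$ consist of the small ones. Both are enriched by the internal $\underline{Hom}$.

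For $r=n$, the comparison theorems [Ha], [BS] identify $\mathcal C$ with $nCAT'$. For $r=0$ we get the category of small $n$-types, denoted $\mathcal S_n$. If $n=\infty$, then "$k\le n$" refers to all finite $k$.

**2.2.2** We use the following standard facts [Re], [GHa], [Lu, Chapter 5].

(a) $\mathbf V$ is cartesian closed. It is a reflective subcategory of the presheaves of $n$-types on the countable category $\Theta_r$. An object is small if and only if its presheaf is small-valued, and the reflection preserves smallness. The subcategory $\mathcal C$ is closed under $\underline{Hom}$ and under small inverse and direct limits.

(b) For all sufficiently large regular $\lambda<\kappa$, the category $\mathbf V$ is $\lambda$-compactly generated and its $\lambda$-compact objects form a small category. An object is small if and only if it is $\lambda$-compact for some such $\lambda$.

(c) The inclusion of $n$-types in $\mathbf V$ has a left adjoint, the group completion $X\mapsto X^{gc}$, which preserves finite products and smallness. It also has a right adjoint, the interior groupoid $X\mapsto X^{int}$, and $X^{int}\to X$ is a monomorphism.

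### 2.3 Families and their limits

**2.3.1** From now on $A$ is a category enriched in $\mathbf V$. For $r=n$ this is an $(n+1)$-category. We recall the formalism of [Hi], [He].

Inverse and direct limits of enriched functors $A\to\mathbf V$ are computed objectwise. Given $W,\varphi:A\to\mathbf V$ and $\psi:A^o\to\mathbf V$, there are a weighted inverse limit $Hom(W,\varphi)$ and a weighted direct limit $W\otimes\psi$ in $\mathbf V$. As functors of $W$, the first takes direct limits to inverse limits and the second preserves direct limits. For $W=A(a,-)$ their values are $\varphi(a)$ and $\psi(a)$. For $W=\ast$ they are $\lim\varphi$ and $\mathrm{colim}\,\psi$, the limits considered in [Si]. They are small if $A$ is small and the functors are small-valued.

Restriction $u^*$ along $u:B\to A$ has adjoints
$$u_!\varphi(a)=A(u-,a)\otimes\varphi,\qquad u_*\varphi(a)=Hom(A(a,u-),\varphi).$$
We have $(u_!W)\otimes\psi\simeq W\otimes u^*\psi$. If $u$ is fully faithful, then $u^*u_!\simeq\mathrm{id}$.

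**2.3.2** Let $\varphi$ and $\psi$ take values in $\mathcal C$. Testing the universal property on the point shows that $\varphi$ has an inverse limit in $\mathcal C$ if and only if $\lim\varphi$ is small.

On the other hand, $\psi$ has a direct limit in $\mathcal C$ if and only if $Y=\mathrm{colim}\,\psi$ has a *reflection* in $\mathcal C$. This is a map $Y\to U$ with $U$ small such that $\mathrm{Map}(U,Z)\simeq\mathrm{Map}(Y,Z)$ for all small $Z$. The enriched universal property follows on replacing $Z$ by $\underline{Hom}(\theta,Z)$ for $\theta\in\Theta_r$. Note that $Y$ itself need not be small. The same remarks apply to weighted limits.

### 2.4 Epimorphisms

**2.4.1** A map $X\to Y$ is an *epimorphism* if $Y\cup^XY\to Y$ is an equivalence. Equivalently, for every $Z$ under $X$, the space $E$ of maps $Y\to Z$ under $X$ is empty or contractible. It suffices that the two coprojections $Y\to Y\cup^XY$ be homotopic under $X$, for then the two projections $E\times E\to E$ are homotopic.

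Epimorphisms of families are detected objectwise. The map $X\to X^{gc}$ is an epimorphism, because $\mathrm{Map}(X^{gc},Z)=\mathrm{Map}(X,Z^{int})$.

A subobject of a small object is small, by 2.2.2(a). The dual statement is an analogue of the theorem of Gabriel and Ulmer that locally presentable categories are co-well-powered [GU].

**Lemma 2.4.2.** *If $X\to Y$ is an epimorphism in $\mathbf V$ and $X$ is small, then $Y$ is small.*

*Proof:* Choose an uncountable $\lambda$ as in 2.2.2(b) such that $X$ is $\lambda$-compact, and work in the category of objects under $X$. Then $Y$ is the direct limit of the $\lambda$-filtered category $\mathcal K$ of $\lambda$-compact objects over $Y$, and $Y\sqcup Y=\mathrm{colim}_{K\in\mathcal K}\,K\sqcup K$.

Let $K_0\in\mathcal K$. The two maps $K_0\to Y\sqcup Y$ are homotopic. Hence there is $K_0\to K_1$ in $\mathcal K$ such that the two maps $K_0\to K_1\sqcup K_1$ are homotopic. Iterate this, and put $K_\infty=\mathrm{colim}_j K_j\in\mathcal K$.

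For any $Z$, the restriction $t:\mathrm{Map}(K_{j+1},Z)\to\mathrm{Map}(K_j,Z)$ satisfies $t\circ pr_1\simeq t\circ pr_2$. So it is null-homotopic or has empty source. By the Milnor sequence, $\mathrm{Map}(K_\infty,Z)$ is empty or contractible. Thus $X\to K_\infty$ is an epimorphism.

Every object of the filtered category $\mathcal K$ therefore maps to the full subcategory $\mathcal K'$ of epimorphisms, and $\mathcal K'$ is cofinal. It is small, since the $\lambda$-compact objects form a small category and an epimorphism has an empty or contractible space of maps to $Y$. So $Y$ is a small direct limit of small objects. ///

### 2.5 Reduction to families of groupoids

**2.5.1** Group completion of the objects of morphisms gives a functor $p:A\to\mathcal A$, surjective on objects, where $\mathcal A$ is an $(\infty,1)$-category. Enriched functors $\mathcal A\to\mathbf V$ and their limits are just functors and limits of $(\infty,1)$-categories.

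**Proposition 2.5.2.** *$\mathcal C$ admits inverse limits indexed by $A$ if and only if $\mathcal S_n$ admits inverse limits indexed by $\mathcal A$. The same holds for direct limits indexed by $A^o$ and $\mathcal A^o$.*

*Proof:* The map $A(a,-)\to\mathcal A(a,p-)$ is an epimorphism. By 2.3.1, $p_*\varphi(a)\to\varphi(a)$ is a monomorphism and $\psi(a)\to p_!\psi(a)$ is an epimorphism. By 2.4.1 and 2.4.2, the functors $p_*$ and $p_!$ preserve small-valuedness. By adjunction,
$$\lim p_*\varphi=\lim\varphi,\qquad \mathrm{colim}\,p_!\psi=\mathrm{colim}\,\psi .$$

For $F:\mathcal A\to\mathbf V$, the monomorphism $p_*p^*F(a)\to F(a)$ has the unit as a section, so it is an equivalence. Thus $p^*$ is fully faithful, and likewise for $A^o$. It follows that $p^*$ changes neither $\lim$ nor $\mathrm{colim}$. We may therefore replace $A$ by $\mathcal A$.

Now $\mathcal S_n$ is reflective in $\mathcal C$, and $\mathcal C$ is reflective in $\mathrm{Fun}(\Theta_r^o,\mathcal S_n)$. The existence of all inverse limits, or of all direct limits, of a given shape passes to functor categories and to reflective subcategories. ///

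## 3. Homology of the indexing category

### 3.1 Test spaces

**3.1.1** For a functor $G$ from $\mathcal A^o$ to spaces, put $|G|=\mathrm{colim}\,G$, formed in spaces without truncation. The test spaces arise when $G$ takes values in small sets. Direct limits of spaces are stable under base change. So for any $Y'\to|G|$ we have $Y'=|G'|$, where $G'(a)=G(a)\times_{|G|}Y'$.

**3.1.2** For $M:\mathcal A\to Ab$ and $N:\mathcal A^o\to Ab$, put
$$H^k(\mathcal A,M)=\pi_{-k}\lim M,\qquad H_k(\mathcal A^o,N)=\pi_k\,\mathrm{colim}\,N,$$
with limits taken in the derived $\infty$-category $D(\mathbf Z)$. These groups vanish for $k<0$ and have the usual long exact sequences. Cohomology commutes with products.

Write $D^*=\mathrm{Hom}(D,\mathbf Q/\mathbf Z)$. Since $D$ embeds in $D^{**}$, the group $D$ is small if and only if $D^*$ is. For set-valued $G$ and $0\le j\le k$ we have
$$H_k(\mathcal A^o,\mathbf Z[G])=H_k(|G|),\qquad H^k(\mathcal A,N^*)=H_k(\mathcal A^o,N)^*,$$
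$$\pi_j\lim K(M,k)=H^{k-j}(\mathcal A,M).$$

**Lemma 3.1.3.** *The following are equivalent:*

1. *condition (H$_n$);*
2. *$H_k(\mathcal A^o,N)$ is small for all small-valued $N$ and all $k\le n$;*
3. *$H^k(\mathcal A,M)$ is small for all small-valued $M$ and all $k\le n$.*

*Proof:* The formulas above give (3)⇒(2)⇒(1).

Assume (1). The kernel $N'$ of the surjection $\mathbf Z[N]\to N$ is small-valued. The exact sequence $H_k(\mathbf Z[N])\to H_k(N)\to H_{k-1}(N')$ gives (2) by induction on $k$.

Assume (2). Then $H^k(M^{**})=H_k(M^*)^*$ is small. The exact sequence $H^{k-1}(M^{**}/M)\to H^k(M)\to H^k(M^{**})$ gives (3) by induction on $k$. ///

### 3.2 Exhaustions

An *exhaustion* of $\mathcal A$ is an increasing family $(\mathcal A_\alpha)_{\alpha<\kappa}$ of full subcategories with union $\mathcal A$. Its members need not be small. Call a full subcategory $\mathcal B$ *sufficient* if $H^k(\mathcal A,M)=0$ for all $k\le n$ and all small-valued $M$ which vanish on $\mathcal B$.

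**Lemma 3.2.1.** *If (H$_n$) holds, every exhaustion has a sufficient member.*

*Proof:* Otherwise choose for each $\alpha$ a small-valued $M_\alpha$ vanishing on $\mathcal A_\alpha$, and $k_\alpha\le n$, such that $H^{k_\alpha}(\mathcal A,M_\alpha)\ne0$. Some integer $k$ occurs $\kappa$ times among the $k_\alpha$.

At any given object only a small number of the $M_\alpha$ are nonzero, so $M=\prod_\alpha M_\alpha$ is small-valued. But $H^k(\mathcal A,M)=\prod_\alpha H^k(\mathcal A,M_\alpha)$ is not small. This contradicts 3.1.3. ///

**Lemma 3.2.2.** *Suppose $n\ge1$ and $\mathcal B$ is sufficient.*

1. *Every object of $\mathcal A$ receives a morphism from an object of $\mathcal B$.*
2. *For $P:\mathcal A\to\mathcal S_0$, every section of $P$ over $\mathcal B$ extends to $\mathcal A$.*
3. *For $\Psi:\mathcal A\to\mathcal S_1$, the map $\pi_0\lim_{\mathcal A}\Psi\to\pi_0\lim_{\mathcal B}\Psi$ is injective.*

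*Proof:* (1) Let $M$ be the quotient of the constant functor $\mathbf Z$ which is $0$ at objects receiving a morphism from $\mathcal B$, and $\mathbf Z$ elsewhere. Since $H^0(\mathcal A,M)=0$, the image of $1$ in $M$ is zero. Hence $M=0$.

(2) Let $s$ be a section over $\mathcal B$, and let $S\subset P$ be the subfunctor generated by the elements $s_b$. Its values are nonempty by (1). Since $\mathcal B$ is full, $S(b)=\{s_b\}$ for $b\in\mathcal B$. We obtain an exact sequence
$$0\to I\to\mathbf Z[S]\to\mathbf Z\to0$$
in which $I$ vanishes on $\mathcal B$. As $H^1(\mathcal A,I)=0$, the section $1$ lifts to a section $t$ of $\mathbf Z[S]$. Necessarily $t_b=s_b$ for $b\in \mathcal B$. Given $a$, choose $f:b\to a$ with $b\in\mathcal B$. Then $t_a=f(s_b)$ is a basis element. So $t$ is a section of $S$ extending $s$.

(3) Given sections $x,y$ of $\Psi$, apply (2) to the functor whose value at $a$ is the set of isomorphisms $x_a\to y_a$. ///

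## 4. Inverse limits

**Theorem 4.0.1.** *$\mathcal C$ admits inverse limits indexed by $A$ if and only if (H$_n$) holds and, when $n\ge1$, (P) holds.*

By 2.3.2 and 2.5.2, we must decide when $\lim F$ is small for every $F:\mathcal A\to\mathcal S_n$.

### 4.1 Necessity

**4.1.1** Suppose all these limits are small. Taking $F=K(M,k)$ for $k\le n$ gives (H$_n$), by 3.1.3.

Let $n\ge1$, let $|G|$ be a test space and let $K$ be a small group. Then
$$\lim_a\mathrm{Map}(G(a),BK)=\mathrm{Map}(|G|,BK)=\prod_{c\in\pi_0|G|}\mathrm{Hom}(\pi_1(|G|,c),K)/\!/K ,$$
where the factors are the action groupoids for conjugation. The factors are nonempty and the product is small. This gives (P).

### 4.2 Nonabelian $H^1$

Condition (P) concerns a single coefficient group at a time. We must pass to families of groups of unbounded size.

**4.2.1** If (H$_0$) holds, then $\lim P$ is small for every $P:\mathcal A\to\mathcal S_0$, because it embeds in $H^0(\mathcal A,\mathbf Z[P])$.

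**Lemma 4.2.2.** *Assume $n\ge1$, (H$_n$) and (P). For every functor $K$ from $\mathcal A$ to small groups, $\lim BK$ is small.*

*Proof:* Let $\Sigma_\alpha$ be the group of permutations of $\alpha$. Let $\mathcal A_\alpha$ consist of the objects $a$ such that $K(a)$ embeds in $\Sigma_\alpha$. This is an exhaustion, so by 3.2.1 some $\mathcal B=\mathcal A_\alpha$ is sufficient.

Put $\Sigma=\Sigma_\alpha$ and $G(a)=\mathrm{Hom}(K(a),\Sigma)$. Then $G$ is a presheaf of small sets. Evaluation $K(a)\to\Sigma^{G(a)}$ is natural in $a$, and injective for $a\in\mathcal B$. It induces
$$\lim BK\longrightarrow\lim B(\Sigma^G)=\mathrm{Map}(|G|,B\Sigma).$$
The target is small, by (H$_0$), (P) and the formula in 4.1.1.

The fiber over a section $s$ is $\lim\Psi$, where $\Psi(a)$ is the fiber of $BK(a)\to B(\Sigma^{G(a)})$ over $s_a$. The values of $\Psi$ are small groupoids, and over $\mathcal B$ they are sets. So the injection of 3.2.2(3) factors as
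$$\pi_0\lim_{\mathcal A}\Psi\to\lim_{\mathcal A}\pi_0\Psi\to\lim_{\mathcal B}\pi_0\Psi=\pi_0\lim_{\mathcal B}\Psi .$$
The middle term is small by 4.2.1, hence $\pi_0\lim\Psi$ is small. Each automorphism group in the groupoid $\lim\Psi$ is the inverse limit of a family of small sets, and is also small by 4.2.1. Thus all fibers are small, and so is $\lim BK$. ///

### 4.3 Proof of Theorem 4.0.1

It remains to prove sufficiency. Let $F:\mathcal A\to\mathcal S_n$. We show by induction on $k\le n$ that $\lim\tau_{\le k}F$ is small. The case $k=0$ is 4.2.1.

For $k\ge1$, a fiber of $\lim\tau_{\le k}F\to\lim\tau_{\le k-1}F$ has the form $\lim\Psi$, where the values of $\Psi$ are small Eilenberg–Mac Lane spaces of degree $k$. If this fiber is nonempty, a point of it makes $\Psi$ a family of pointed spaces. Then $\Psi\simeq BK$ if $k=1$, and $\Psi\simeq K(M,k)$ if $k\ge2$, with $K$ or $M$ small-valued. The fiber is small by 4.2.2 in the first case and by 3.1.3 in the second. This completes the induction.

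For finite $n$ we are done. For $n=\infty$, the space $\lim F=\lim_k\lim\tau_{\le k}F$ is a countable inverse limit of small spaces. ///

## 5. Direct limits

**Theorem 5.0.1.** *$\mathcal C$ admits direct limits indexed by $A^o$ if and only if (H$_n$) holds and, when $n\ge1$, (Q) holds.*

By 2.3.2 and 2.5.2, we must decide when $|G|$ has a reflection in $\mathcal S_n$ for every $G:\mathcal A^o\to\mathcal S_n$. We first consider a single space.

### 5.1 Reflections of large spaces

**Lemma 5.1.1.** *If a space $Y$ has a reflection $Y\to U$ in $\mathcal S_n$, then $H_k(Y)$ is small for $k\le n$. If $n\geq1$, each fundamental group of $Y$ has a largest small quotient.*

*Proof:* The group $H_k(Y)^*=\pi_0\mathrm{Map}(U,K(\mathbf Q/\mathbf Z,k))$ is small.

Let $n\ge1$. The kernel of $\pi_1(Y,y)\to\pi_1(U,y)$ has small index. A homomorphism from $\pi_1(Y,y)$ to a small group $K$ is induced by a map $Y\to BK$, constant on the other components. This map factors through $U$, so the homomorphism kills that kernel. ///

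**5.1.2** We recall Quillen's plus construction [HH], [Ra]. Let $Y$ be connected and let $N\subset\pi_1Y$ be a perfect normal subgroup. There is a map $Y\to Y^+$ with $\pi_1Y^+=\pi_1Y/N$ which induces isomorphisms on homology for all local coefficients on $Y^+$. For any $Z$ it identifies $\mathrm{Map}(Y^+,Z)$ with the union of the components of $\mathrm{Map}(Y,Z)$ consisting of maps which kill $N$.

**Lemma 5.1.3.** *Let $n\ge1$ and let $Y$ be connected. Suppose that $\pi_1Y$ has a smallest normal subgroup $N$ of small index, and that the corresponding covering has small homology in degrees $\le n$. Then $N$ is perfect, and $\tau_{\le n}Y^+$ is a reflection of $Y$ in $\mathcal S_n$.*

*Proof:* The kernel of a homomorphism $N\to\mathbf Q/\mathbf Z$ has small index in $\pi_1Y$. So does its normal core, which must therefore contain $N$. Hence every such homomorphism is zero, and $N$ is perfect.

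Every map from $Y$ to a small space kills $N$. By 5.1.2, $\tau_{\le n}Y^+$ has the required universal property, and we need only show that it is small.

Its fundamental group is small. The universal covering of $Y^+$ has the homology of the covering of $Y$ corresponding to $N$. Serre's Hurewicz theorem [Se], modulo the class of small abelian groups, says that a simply connected space with small homology in degrees $\le n$ has small homotopy groups in those degrees. ///

### 5.2 Proof of Theorem 5.0.1

Necessity is 5.1.1 applied to the test spaces. For $n=0$, condition (H$_0$) says that every $\pi_0|G|$ is small, which gives sufficiency. Assume now $n\ge1$, (H$_n$) and (Q). Let $G:\mathcal A^o\to\mathcal S_n$ and $Y=|G|$.

**5.2.1** *Homology.* By 3.1.1, a covering of $Y$ with small fibers has the form $|G'|$ with $G'$ small-valued. The spectral sequence
$$H_p(\mathcal A^o,H_q(G'))\Rightarrow H_{p+q}(|G'|)$$
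and 3.1.3 show that its homology is small in degrees $\le n$.

In particular $\pi_0Y$ is small, so it suffices to find a reflection for each component. By 3.1.1 we may assume that $Y$ is connected. By 5.1.3, it remains to show that $\Gamma=\pi_1Y$ has a largest small quotient. Condition (Q) does not apply directly, because $G$ need not be set-valued.

**5.2.2** *A chain of subgroups.* Condition (Q) implies (P). By 4.0.1, the space $\mathrm{Map}(Y,B\Sigma_\alpha)=\lim\mathrm{Map}(G,B\Sigma_\alpha)$ is small for each $\alpha<\kappa$. So $\mathrm{Hom}(\Gamma,\Sigma_\alpha)$ is small, and the intersection $N_\alpha$ of the kernels of its elements has small index.

The $N_\alpha$ decrease, and every normal subgroup of small index contains one of them. Put $R=\bigcap_\alpha N_\alpha$. We must show that $R$ has small index.

**5.2.3** *Uniformity.* For $x\in G(a)$, let $\Lambda_x\subset\Gamma$ be the image of $\pi_1(G(a),x)$. It is a small subgroup, defined up to conjugacy. Let $\mathcal A_\alpha$ consist of the objects $a$ such that
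$$\Lambda_x\cap N_\alpha\subset R\quad\text{for all }x\in G(a).$$
Each chain $(\Lambda_x\cap N_\alpha)_\alpha$ is eventually constant, and $\pi_0G(a)$ is small. So the $\mathcal A_\alpha$ form an exhaustion.

By 3.2.1 and 3.2.2(1), there is an $\alpha$ such that every $a$ receives a morphism from some $b\in\mathcal A_\alpha$. Then $G(a)\to Y$ factors through $G(b)$, so $a\in\mathcal A_\alpha$ as well. Thus $\mathcal A_\alpha=\mathcal A$.

**5.2.4** *Passage to a test space.* Let $|G'|\to Y$ be the covering corresponding to this $N_\alpha$. By 5.2.3, all fundamental groups of all the $G'(a)$ map into $R$. Consider the connected test space $T=|\pi_0G'|$ and the homomorphism $u:N_\alpha\to\pi_1T$ induced by $|G'|\to T$.

For a group $K$, the map $\mathrm{Map}(\pi_0G'(a),BK)\to\mathrm{Map}(G'(a),BK)$ is the inclusion of the components of maps which are trivial on fundamental groups. Taking inverse limits, a map $|G'|\to BK$ factors through $T$ as soon as it is trivial on the fundamental groups of every $G'(a)$. This applies to $K=N_\alpha/N_\beta$ for each $\beta\ge\alpha$. Hence every projection $N_\alpha\to N_\alpha/N_\beta$ factors through $u$.

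By (Q), the group $\pi_1T$ has a smallest normal subgroup $N_T$ of small index. Then $u^{-1}(N_T)$ has small index in $N_\alpha$ and is contained in every $N_\beta$. So $R$ has small index in $\Gamma$. ///

**Corollary 5.2.5.** *If $\mathcal C$ admits direct limits indexed by $A^o$, then it admits inverse limits indexed by $A$.* ///

## 6. Locally small indexing categories

In this section $A$ has at most $\kappa$ objects, and every $A(a,b)$ is small. The same is then true of $\mathcal A$. Both have exhaustions by small full subcategories, which may be chosen to contain any given small set of objects.

### 6.1 Comma categories

**Theorem 6.1.1.** *The following are equivalent:*

1. *$\mathcal C$ admits direct limits indexed by $A^o$;*
2. *$\mathcal C$ admits inverse limits indexed by $A$;*
3. *condition (H$_n$) holds;*
4. *there is a small full subcategory $\mathcal B\subset\mathcal A$ such that, for every $a$, the classifying space of $\mathcal B/a$ is nonempty and has zero reduced integral homology in degrees $<n$.*

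*In this case $\mathcal B$ may be chosen to contain any given small set of objects.*

*Proof:* We already know (1)⇒(2)⇒(3).

For a small full subcategory $j:\mathcal B\to\mathcal A$, let $C$ be the cone of $j_!\mathbf Z\to\mathbf Z$ in $\mathrm{Fun}(\mathcal A,D(\mathbf Z))$. Then $H_kC(a)=\widetilde H_{k-1}(\mathcal B/a)$, with the convention $\widetilde H_{-1}(\emptyset)=\mathbf Z$. These functors are small-valued. They vanish on $\mathcal B$, since there $\mathcal B/a$ has a final object. The condition in (4) says that $H_kC=0$ for $k\le n$. For every $M:\mathcal A\to Ab$, small-valued or not, there is a long exact sequence
$$\cdots\to\mathrm{Ext}^k(C,M)\to H^k(\mathcal A,M)\to H^k(\mathcal B,M)\to\mathrm{Ext}^{k+1}(C,M)\to\cdots$$

(3)⇒(4). By 3.2.1 we can choose $\mathcal B$ small, sufficient, and containing the given objects. Suppose that $k\le n$ is minimal such that $M=H_kC$ is nonzero. As $M$ vanishes on $\mathcal B$, we get
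$$H^k(\mathcal A,M)=\mathrm{Ext}^k(C,M)=\mathrm{Hom}(M,M)\ne0 .$$
This contradicts sufficiency.

(4)⇒(1). Now $\mathrm{Ext}^k(C,M)=0$ for $k\le n$. Let $G$ be any presheaf of sets, and let $|G|_{\mathcal B}$ be the direct limit of its restriction to $\mathcal B^o$. Taking $M=\mathbf Z[G]^*$ shows that $H_k(|G|_{\mathcal B})\to H_k(|G|)$ is surjective for $k\le n$ and bijective for $k<n$. If $G$ is small-valued, then $|G|_{\mathcal B}$ is small. This proves (H$_n$).

Let $n\ge1$. Then $|G|_{\mathcal B}\to|G|$ is bijective on components. The same holds for the presheaf $G'$ which corresponds, by 3.1.1, to the disjoint union of the universal coverings of the components of $|G|$. So each of these universal coverings has connected pullback to $|G|_{\mathcal B}$. This means that $|G|_{\mathcal B}\to|G|$ is surjective on fundamental groups. The test spaces therefore have small fundamental groups, and (Q) holds. Apply 5.0.1. ///

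### 6.2 Weights

**Theorem 6.2.1.** *Let $W:A\to\mathcal C$. Then $\mathcal C$ admits all inverse limits with weight $W$ if and only if there is a small full subcategory $j:B\to A$ such that $j_!j^*W\to W$ is an epimorphism. In this case $\mathcal C$ also admits all direct limits with weight $W$.*

*Proof:* Suppose that $B$ exists, and let $\varphi,\psi$ be small-valued. By 2.3.1, $Hom(W,\varphi)$ is a subobject of the small object $Hom(j^*W,j^*\varphi)$. Likewise $W\otimes\psi$ is an epimorphic quotient of the small object $j^*W\otimes j^*\psi$. Both are small, by 2.4.1 and 2.4.2.

Conversely, suppose that all inverse limits with weight $W$ exist. Choose an exhaustion by small full subcategories $j_\alpha:B_\alpha\to A$, and put
$$W_\alpha=j_{\alpha!}j_\alpha^*W,\qquad F_\alpha=W\cup^{W_\alpha}W .$$
These functors are small-valued, and the codiagonal $F_\alpha\to W$ is an equivalence on $B_\alpha$.

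Let $F$ be the fiber product over $W$ of all the $F_\alpha$. At each object, all but a small number of the maps $F_\alpha\to W$ are equivalences, so $F$ is small-valued. The space
$$\mathrm{Map}_{/W}(W,F)=\prod_{\alpha<\kappa}\mathrm{Map}_{/W}(W,F_\alpha)$$
is a fiber of the map of small spaces $\mathrm{Map}(W,F)\to\mathrm{Map}(W,W)$. It is therefore small. Its factors are nonempty, so one of them is connected.

For that $\alpha$, the two coprojections $W\to F_\alpha$ are homotopic over $W$. By adjunction $\mathrm{Map}_{/W}(W_\alpha,F_\alpha)$ is contractible, because $j_\alpha^*F_\alpha\simeq j_\alpha^*W$. Hence the restriction of our homotopy to $W_\alpha$ agrees with the identification given by the pushout. The coprojections are thus homotopic under $W_\alpha$, and $W_\alpha\to W$ is an epimorphism by 2.4.1. ///

## 7. Applications

### 7.1 Dependence on $n$

**7.1.1** Let $P$ be a nonempty small poset. Form $A_P$ by adding pairwise incomparable elements $t_\alpha$, for $\alpha<\kappa$, each greater than all of $P$. Let $\mathcal B$ be a small subposet containing $P$. Then $\mathcal B/a$ has a final object if $a\in\mathcal B$, and equals $P$ otherwise. Theorem 6.1.1 gives the following.

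**Corollary 7.1.2.** *$\mathcal C$ admits inverse limits indexed by $A_P$, or equivalently direct limits indexed by $A_P^o$, if and only if $\widetilde H_k(P)=0$ for $k<n$.* ///

If the classifying space $BP$ is $S^n$, these limits exist for $n$-categories but not for $(n+1)$-categories. If $BP$ is acyclic but not simply connected, for example the Poincaré sphere with an open ball removed, they exist for all $n$ and for $(\infty,r)$-categories.

**7.1.3** These examples are not explained by cofinality. Suppose that $\tau_{\le n}BP$ is not contractible, and let $u:I\to A_P$ be any functor with $I$ small. Choose $t=t_\alpha$ outside the image of $u$, and put
$$\varphi(a)=\tau_{\le n}B\big((A_P\setminus\{t\})/a\big).$$
This is a point for $a\ne t$, so $\lim u^*\varphi=\ast$. A section of $\varphi$ would give a null-homotopy of the truncation map $BP\to\varphi(t)=\tau_{\le n}BP$. Hence $\lim\varphi$ is empty.

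### 7.2 Inverse limits without direct limits

**7.2.1** Every infinite group embeds in an algebraically closed group of the same cardinality [Sc]. Algebraically closed groups are simple [Ne] and acyclic [BDH]. For each $\alpha<\kappa$ choose one, $H_\alpha$, of cardinality $\aleph_\alpha$. Given a small group $K$, all homomorphisms $H_\alpha\to K$ are trivial for sufficiently large $\alpha$. Let $\Gamma$ be the free product of the $H_\alpha$, and let $A=B\Gamma$. Note that $A\simeq A^o$.

**Proposition 7.2.2.** *For every $n\ge1$, $\mathcal C$ admits all inverse limits indexed by $B\Gamma$, but not all direct limits.*

*Proof:* Let $G$ be a small $\Gamma$-set, and choose $\beta$ such that $H_\alpha$ acts trivially for $\alpha\ge\beta$. The test space $|G|$ is obtained from a small covering of $\bigvee_{\alpha<\beta}BH_\alpha$ by attaching a copy of the acyclic space $\bigvee_{\alpha\ge\beta}BH_\alpha$ at each point of the fiber. So its homology is small.

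Each of its fundamental groups is the free product of a small group and a small number of copies of each $H_\alpha$ with $\alpha\ge\beta$. Hence (P) holds. But $\Gamma$ surjects onto every $H_\alpha$, so (Q) fails for $G=\ast$. Apply 4.0.1 and 5.0.1. ///

**7.2.3** In particular, $X\mapsto\underline{Hom}(B\Gamma,X)$ is an endofunctor of $nCAT'$ which preserves inverse limits. By 5.1.1 it is not representable. Thus the second assertion of [Si, Conjecture 6.2.2] fails for $nCAT'$ itself when $n\ge1$. This is a version of the classical example for groups mentioned in the introduction.

### 7.3 Weighted direct limits without inverse limits

**7.3.1** Let $n\ge1$. Choose small algebraically closed groups $K_\alpha$ properly containing the $H_\alpha$. Let $A$ have objects $o$ and $a_\alpha$, for $\alpha<\kappa$, with $A(o,a_\alpha)=BH_\alpha$ and no other morphisms apart from identities. Let $W$ be the pushout of
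$$A(o,-)\longleftarrow\coprod_\alpha BH_\alpha\times A(a_\alpha,-)\longrightarrow\coprod_\alpha BK_\alpha\times A(a_\alpha,-).$$
Then $W(o)=\ast$ and $W(a_\alpha)=BK_\alpha$.

**Proposition 7.3.2.** *$\mathcal C$ admits all direct limits with weight $W$, but not all inverse limits.*

*Proof:* Let $j:B\to A$ be a small full subcategory and let $a_\alpha\notin B$. The value of $j_!j^*W$ at $a_\alpha$ is $\emptyset$ or $BH_\alpha$. Neither maps epimorphically to $BK_\alpha$, in the second case because $K_\alpha\ast_{H_\alpha}K_\alpha\to K_\alpha$ is not injective. By 6.2.1, some inverse limit with weight $W$ does not exist.

Let $\psi:A^o\to\mathcal C$, and put $X=\psi(o)$ and $X_\alpha=\psi(a_\alpha)$. Then $W\otimes\psi$ is the coproduct under $X$ of the small objects
$$P_\alpha=X\cup^{BH_\alpha\times X_\alpha}(BK_\alpha\times X_\alpha).$$
For sufficiently large $\alpha$, every homomorphism from $H_\alpha$ to a fundamental group of any $X(\theta)$ is trivial. Since $BH_\alpha^+$ is contractible, 5.1.2 shows that $X\to\underline{Hom}(BH_\alpha,X)$ is an equivalence. So $BH_\alpha\times X_\alpha\to X$ factors through the projection to $X_\alpha$, and
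$$P_\alpha=X\cup^{X_\alpha}\big((\ast\cup^{BH_\alpha}BK_\alpha)\times X_\alpha\big).$$
The mapping cone of $BH_\alpha\to BK_\alpha$ is acyclic. It is simply connected because $K_\alpha$ is simple, and hence it is contractible. Thus $P_\alpha\simeq X$ for all sufficiently large $\alpha$, and $W\otimes\psi$ is small. ///

### 7.4 Stacks

**Corollary 7.4.1.** *Let $\mathcal D$ be a presentable $(\infty,1)$-category with $n$-truncated mapping spaces, for example that of small $n$-stacks on a small site. Under the conditions of 4.0.1, $\mathcal D$ admits inverse limits indexed by $\mathcal A$. Under those of 5.0.1, it admits direct limits indexed by $\mathcal A^o$.*

*Proof:* The restricted Yoneda embedding makes $\mathcal D$ a reflective subcategory of $\mathrm{Fun}(T^o,\mathcal S_n)$ for a small full subcategory $T\subset\mathcal D$ [Lu, 5.5.1.1]. Conclude as in 2.5.2. ///

## References

[AHM] F. Abellán, R. Haugseng, L. Martini. Free fibrations, lax colimits and Kan extensions for $(\infty,2)$-categories. arXiv:2602.07604.

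[AKT] J. Adámek, V. Koubek, V. Trnková. How large are left exact functors? *Theory Appl. Categ.* **8** (2001).

[BS] C. Barwick, C. Schommer-Pries. On the unicity of the theory of higher categories. *J. Amer. Math. Soc.* **34** (2021).

[BDH] G. Baumslag, E. Dyer, A. Heller. The topology of discrete groups. *J. Pure Appl. Algebra* **16** (1980).

[BE] R. Bieri, B. Eckmann. Finiteness properties of duality groups. *Comment. Math. Helv.* **49** (1974).

[Fr] P. Freyd. Several new concepts: lucid and concordant functors, pre-limits, pre-completeness, the continuous and concordant completions of categories. In *Lecture Notes in Math.* **99** (1969).

[FS] P. Freyd, R. Street. On the size of categories. *Theory Appl. Categ.* **1** (1995).

[GU] P. Gabriel, F. Ulmer. *Lokal präsentierbare Kategorien.* Lecture Notes in Math. **221** (1971).

[GHa] D. Gepner, R. Haugseng. Enriched $\infty$-categories via non-symmetric $\infty$-operads. *Adv. Math.* **279** (2015).

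[GHe] D. Gepner, H. Heine. Colimits in oriented category theory. arXiv:2608.02592.

[Ha] R. Haugseng. Rectification of enriched $\infty$-categories. *Algebr. Geom. Topol.* **15** (2015).

[HH] J.-C. Hausmann, D. Husemoller. Acyclic maps. *Enseign. Math.* **25** (1979).

[He] H. Heine. The higher algebra of weighted colimits. arXiv:2406.08925.

[Hi] V. Hinich. Yoneda lemma for enriched $\infty$-categories. *Adv. Math.* **367** (2020).

[Ke] G. M. Kelly. A survey of totality for enriched and ordinary categories. *Cahiers Topologie Géom. Différentielle Catég.* **27** (1986).

[Lu] J. Lurie. *Higher Topos Theory.* Annals of Math. Studies **170** (2009).

[MRR] L. Moser, N. Rasekh, M. Rovelli. $(\infty,n)$-Limits II: Comparison across models. arXiv:2408.04742.

[Ne] B. H. Neumann. A note on algebraically closed groups. *J. London Math. Soc.* **27** (1952).

[Ra] G. Raptis. Some characterizations of acyclic maps. arXiv:1711.08898.

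[Re] C. Rezk. A cartesian presentation of weak $n$-categories. *Geom. Topol.* **14** (2010).

[Sc] W. R. Scott. Algebraically closed groups. *Proc. Amer. Math. Soc.* **2** (1951).

[Se] J.-P. Serre. Groupes d'homotopie et classes de groupes abéliens. *Ann. of Math.* **58** (1953).

[Si] C. Simpson. Limits in $n$-categories. arXiv:alg-geom/9708010.
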